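\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage[numbers,square,sort]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newtheorem{reductionrule}{Reduction rule}

\begin{document}

\title{Quasi-Polynomial Approximate Kernels for Kemeny and Slater Voting and for Directed Feedback Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kemeny and Slater voting rules rank the candidates so as to overrule the pairwise majorities as little as possible. When the amount $k$ that must be overruled is the parameter, both ranking problems are equivalent to \textsc{Directed Feedback Arc Set} and \textsc{Directed Feedback Vertex Set}. Recent work shows, under standard assumptions, that these problems have neither a polynomial kernel nor a constant factor approximation algorithm. To our knowledge, no kernel of subexponential size was known for them, even if a constant factor may be lost.

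We show that, for every $0<\eps\le1$, all four problems admit a randomized $(2+\eps)$-approximate kernel of size $k^{O(\eps^{-2}\log^4k)}$. There is no restriction on the digraph or on the number of voters. This answers a question of Lokshtanov, Panolan, Ramanujan, and Saurabh, with quasi-polynomial size in place of polynomial size. Our reduction is valid simultaneously for all completions of a partial profile with few undetermined pairs, so it also compresses a gap version of the \textsc{Possible Winner} problem for the Kemeny rule. The main tool is a cut covering theorem for cuts that are not minimum, which we prove by repeatedly differentiating a linear representation of the digraph.
\end{abstract}

\keywords{Computational social choice, Kemeny rule, Slater rule, directed feedback vertex set, lossy kernelization}

\section{Introduction}

When several agents rank a common set of candidates, their pairwise majorities may contain cycles. Any collective ranking must then overrule some of them. The Slater rule overrules as few majorities as possible, and the Kemeny rule minimizes their total margin. Both rules are hard to compute, so one would like to shrink an election before solving it.

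Bredereck et al.~\citep{nine} list this kind of preprocessing among the main challenges of computational social choice. They ask for the kernelization complexity of voting problems with respect to the number of candidates, the number of voters, or some smaller parameter. Dey, Misra, and Narahari~\citep{dey} treat the number of candidates. For many common rules, they show that \textsc{Possible Winner} has no polynomial kernel unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, while \textsc{Coalitional Manipulation} with polynomially many manipulators has one. Their kernels reduce scores or margins and keep all the candidates. They close by asking about a parameter that can be far smaller, the number of undetermined pairs in the votes. For such parameters a kernel has to discard candidates.

For the Kemeny and Slater rules, the natural small parameter is the distance $k$ of the majority relation from being acyclic. For the Kemeny rule this is the ``above guarantee'' parameter~\citep{fernau}. The question then becomes the kernelization of \textsc{Directed Feedback Arc Set} (DFAS) or, equivalently, of \textsc{Directed Feedback Vertex Set} (DFVS). These problems are fixed parameter tractable~\citep{chen}, and their kernelization is the first open problem in the monograph~\citep{book}. Polynomial kernels are known for larger structural parameters~\citep{bergougnoux,wannabe} and for planar digraphs~\citep{sheng}.

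On general digraphs, the recent results are negative. Two preprints~\citep{nokernel,nocompression} show that DFVS has no polynomial kernel unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. The first reduces from \textsc{Set Cover} parameterized by the size of the universe, which is also the source of hardness in~\citep{dey}. An exact kernel of quasi-polynomial size would therefore compress that problem to quasi-polynomial size. Another preprint~\citep{openai} shows that DFVS is $\mathsf{NP}$-hard to approximate within any constant factor.

What remains is to combine preprocessing with approximation. When they introduced approximate kernels, Lokshtanov, Panolan, Ramanujan, and Saurabh~\citep{lossy} asked whether DFVS has a constant factor approximate kernel of polynomial size. For any constant factor, we know of no earlier bound beyond the exponential ones that follow from fixed parameter algorithms.

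\subsection{Our Methodology}

An approximation algorithm turns the input into an acyclic digraph with few \emph{terminals}. The task is to find a small set of arcs that contains the backward arcs of a good ranking, whatever the order of the terminals may be. Every suffix of a ranking defines a directed cut. The cut covering lemma of Kratsch and Wahlstr\"om~\citep{kw} preserves minimum cuts, but the cuts of an optimal ranking need not be minimum, because one backward arc can serve many of them.

We first show that, at a loss of a factor $2+\eps$, it suffices to consider cuts whose arcs can be routed to the terminals with congestion $O(\eps^{-1}\log k)$. We halve the terminals recursively, as in the approximation algorithm of Leighton and Rao~\citep{lr}. However, we enclose each cut between two canonical cuts. An arc of the optimal solution is then replaced by two arcs once, and it contributes only a small charge at each level of the recursion.

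We next cover all these canonical cuts. The canonical arcs of one level serve as anchors for the next, and there are $O(\log k)$ levels. We therefore need a cover whose size is \emph{linear} in the number of anchors; a quadratic bound would give an exponential kernel. As in~\citep{kw}, we assign to each arc the tensor product of a source vector and a sink vector. As He, Li, and Wahlstr\"om~\citep{hlw} do for minimum cuts, we use closest cuts and a topological order. For a cut that is not minimum, the sink vectors may be linearly dependent, and those arguments fail. Our new step appends weighted derivatives to the sink vectors until their leading terms become independent. Selecting vectors by the degrees of determinants is an idea from valuated matroids~\citep{dress}.

\subsection{Contributions}

Let $0<\eps\le1$. We prove the following results.
\begin{itemize}
\item DFAS and DFVS admit randomized $(2+\eps)$-approximate kernels of size $k^{O(\eps^{-2}\log^4k)}$ (Theorem~\ref{thm:dfvs}).
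\item The same holds for Slater ranking and for Kemeny ranking above the guarantee (Theorem~\ref{thm:voting}).
\item A gap version of \textsc{Possible Winner} for the Kemeny rule can be compressed to a size that is quasi-polynomial in $k$ and the number of undetermined pairs (Theorem~\ref{thm:pw}).
\end{itemize}
Our kernels are quasi-polynomial, so the question of~\citep{lossy} in its polynomial form remains open. None of our proofs depends on the recent lower bounds.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:cover} proves the cut covering theorem, Section~\ref{sec:rank} applies it to rankings, and Section~\ref{sec:kernels} derives the kernels.

\section{Preliminaries}\label{sec:prelim}

Digraphs may have parallel arcs. We assume that they have no loops, since a loop can be subdivided. For a vertex set $R$, let $\delta(R)$ be the set of arcs with tail in $R$ and head outside $R$. A \emph{ranking} is a linear order of the vertices. An arc is \emph{backward} if its head precedes its tail. The \emph{cost} of a ranking is its number of backward arcs, and $\opt(G)$ is the least cost in $G$. DFAS asks for a ranking of least cost. DFVS asks for a smallest vertex set that meets all directed cycles.

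A \emph{vote} is a ranking of the candidates. Let $N(x,y)$ be the number of votes that place $x$ before $y$, and let $D(x,y)=N(x,y)-N(y,x)$ be the \emph{margin}. We study two voting rules.
\begin{itemize}
\item {\bf Slater:} The cost of a ranking is its cost in the digraph that has one arc $(x,y)$ whenever $D(x,y)>0$.
\item {\bf Kemeny:} The \emph{excess} of a ranking is its number of pairwise disagreements with the votes, minus the unavoidable $\sum_{\{x,y\}}\min\{N(x,y),N(y,x)\}$. It equals the cost of the ranking in the \emph{margin digraph}, which has $\max\{0,D(x,y)\}$ copies of the arc $(x,y)$. A candidate is a winner if it comes first in a ranking of least excess.
\end{itemize}
The problems \textsc{Slater Ranking} and \textsc{Kemeny Excess} ask for rankings that minimize these two quantities. A \emph{partial vote} is a partial order, and a \emph{completion} of a profile extends every partial vote to a ranking.

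\paragraph*{Parameterized Complexity.} For an instance $I$ of a minimization problem, a parameter $k$, and a solution $\sigma$, let $\val(I,k,\sigma)$ be the minimum of $k+1$ and the cost of $\sigma$. Let $\OPT(I,k)$ be the least such value.

\begin{definition}{\rm\bf[Approximate Kernel]}~{\rm\citep{lossy}}
A $\lambda$-approximate kernel of size $f(k)$ consists of two polynomial time algorithms. The first maps $(I,k)$ to an instance $(I',k')$ of the same problem with $|I'|+k'\le f(k)$. The second receives both instances and any solution $\sigma'$ of $I'$, and returns a solution $\sigma$ of $I$ such that
\[
\frac{\val(I,k,\sigma)}{\OPT(I,k)}\le\lambda\cdot\frac{\val(I',k',\sigma')}{\OPT(I',k')},
\]
where $0/0$ is read as $1$.
\end{definition}

Each of our randomized algorithms fails with probability exponentially small in its input size. When it does not fail, its guarantee holds for all cuts, rankings, or solutions at once. Besides the max-flow min-cut theorem and the Schwartz--Zippel lemma, we use three known results.

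\begin{lemma}[\citep{seymour,even}]\label{lem:approx}
One can find in polynomial time a set of at most $C_0\opt(G)^2$ arcs whose removal makes $G$ acyclic, where $C_0$ is an absolute constant.
\end{lemma}
The known bound is $O(\tau\log\tau\log\log\tau)$ for $\tau=\opt(G)$, but the weaker form suffices.

\begin{lemma}[\citep{mcgarvey}]\label{lem:mcgarvey}
For every digraph without parallel or antiparallel arcs, one can construct in polynomial time a profile with two votes per arc in which $D(x,y)=2$ for every arc $(x,y)$, and $D(x,y)=0$ for every nonadjacent pair.
\end{lemma}

\begin{lemma}[\citep{rado}]\label{lem:rado}
Let $(A_x)_{x\in X}$ be a finite family of finite sets of vectors. The largest number of linearly independent vectors that can be chosen, at most one from each $A_x$, is
$\min_{Y\subseteq X}\big(\operatorname{rank}\bigcup_{x\in Y}A_x+|X\setminus Y|\big)$.
\end{lemma}

\section{Covering Cuts That Are Not Minimum}\label{sec:cover}

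In this section, $H=(V,E)$ is an acyclic digraph and $T\subseteq K\subseteq V$. The vertices of $T$ are \emph{terminals} and those of $K$ are \emph{anchors}. We fix a linear order $<$ on $E$ that increases along every path. A path may consist of a single vertex.

\begin{definition}
Let $U\subseteq V$ and let $c\ge1$ be an integer.
\begin{itemize}
\item $U$ is \emph{$c$-drained} if there are paths $P_x$ in $H-U$, one for each $x\in\delta(U)$, such that $P_x$ leads from the head of $x$ to a terminal and every arc lies on at most $c$ of these paths.
\item $U$ is \emph{$K$-tight} if $|\delta(U')|>|\delta(U)|$ whenever $U\cap K\subseteq U'\subsetneq U$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:cover}
Let $c\ge1$ and $k\ge\max\{2,|T|\}$ be integers, and put
\[
r=\lceil2c\ln(k+1)\rceil,\qquad d=|K|\,k^2(k+1)\,2^r=|K|\cdot k^{O(c)}.
\]
A randomized algorithm computes, in time $(d+2)^{O(r)}|H|^{O(1)}$, a set of at most $d$ arcs that contains $\delta(U)$ for every $K$-tight and $c$-drained set $U$ with $|\delta(U)|\le k$.
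\end{theorem}

We call these sets $U$ \emph{relevant}. Below we introduce indeterminates $u_{b,a}$, $w_{a,b}$, $z_a$, and $g_{j,a}$. Let $\FF$ be the field of rational functions in all of them over $\mathbb{Q}$.

\subsection{Source Vectors}

Attach $k+1$ new \emph{input} arcs entering each anchor, and one new \emph{probe} arc leaving each vertex of $V$. The other ends of these arcs are new vertices. Assign distinct unit vectors of $\FF^{|K|(k+1)}$ to the input arcs. For every other arc $a$, define recursively
\[
\alpha(a)=\sum_{b\text{ enters the tail of }a}u_{b,a}\,\alpha(b).
\]
Let $\alpha_v$ be the vector of the probe arc at $v$. The new arcs serve only to define these vectors, and $\delta$ always refers to $H$. The following is the usual test for closest cuts~\citep{kw}.

\begin{lemma}\label{lem:source}
Let $U$ be relevant and let $v\in U$. There is a linear form $\varphi$ over $\FF$ with $\varphi(\alpha_v)=1$ and $\varphi(\alpha_{v'})=0$ for all $v'\in V\setminus U$.
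\end{lemma}

\begin{proof}
Regard $U\cap K$ as the source. Regard $V\setminus U$, together with the head of the probe arc at $v$, as the sink. A cut $U'$ with $U\cap K\subseteq U'\subsetneq U$ has more than $|\delta(U)|$ arcs by tightness. So does the cut $U$, because of the probe arc. Hence there are $|\delta(U)|+1\le k+1$ arc-disjoint paths from $U\cap K$ whose last arcs are the arcs of $\delta(U)$ and the probe arc. Start them with distinct input arcs.

Set $u_{b,a}=1$ for consecutive arcs of these paths and $u_{b,a}=0$ otherwise. The vectors of the last arcs become distinct unit vectors that belong to anchors in $U$. Thus $\alpha_v$ and the vectors $\alpha(x)$, $x\in\delta(U)$, are linearly independent over $\FF$ even when restricted to the coordinates of those anchors. Choose $\varphi$, supported on these coordinates, with $\varphi(\alpha_v)=1$ and $\varphi(\alpha(x))=0$ for all $x\in\delta(U)$.

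An arc entering a vertex of $V\setminus U$ is an input arc at that vertex, an arc of $\delta(U)$, or an arc with tail in $V\setminus U$. By induction along $<$, the form $\varphi$ vanishes on the vectors of all such arcs. It therefore vanishes on $\alpha_{v'}$ for $v'\in V\setminus U$.
\qed\end{proof}

\subsection{Sink Vectors and Their Derivatives}

Attach $k$ new \emph{output} arcs leaving each terminal of $H$, and assign distinct unit vectors of $\FF^{k^2}$ to them. For $a\in E$, define
\[
\beta_0(a)=z_a\sum_{b\text{ leaves the head of }a}w_{a,b}\,\beta_0(b),
\]
where $b$ ranges over $E$ and the output arcs. Each coordinate of $\beta_0(a)$ is a sum of monomials, one for each path from $a$ to the corresponding output arc.

\paragraph*{Degrees.} Take further indeterminates $t_1,\dots,t_{r+1}$. The \emph{degree} of a nonzero polynomial in $\FF[t_1,\dots,t_{r+1}]$ is its lexicographically largest exponent vector, with $t_1$ most significant. Put $\deg(f/f')=\deg f-\deg f'$ and $\deg0=-\infty$. Degrees add under multiplication, and $\deg(f+f')\le\max\{\deg f,\deg f'\}$. A rational function is \emph{small} if its degree is lexicographically negative, and a vector is small if all its entries are. We use two facts.
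\begin{enumerate}
\item[(D1)] A small element of $\FF(t_1,\dots,t_j)$ stays small when it is multiplied by any element of $\FF(t_{j+1},\dots,t_{r+1})$.
\item[(D2)] By the quotient rule, $\deg(\partial f/\partial z_a)\le\deg f$.
\end{enumerate}

\paragraph*{Derivatives.} Fix a set $Z\subseteq E$. For $a\in Z$, let $\ell(a)\in\{1,\dots,|Z|\}$ be the position of $a$ in $Z$ under $<$. For $1\le j\le r$, define
\[
\nabla_j=\sum_{b\in Z}g_{j,b}\,t_j^{\ell(b)}\,z_b\frac{\partial}{\partial z_b},
\qquad
\beta_j(a)=\big(\beta_{j-1}(a),\ \nabla_j\beta_{j-1}(a)\big).
\]
Each $\nabla_j$ obeys the product rule, and $\beta_j(a)$ has $2^jk^2$ entries.

We say that $Z$ is \emph{closed} for $U$ if it contains every $x\in\delta(U)$ with $x\ge\min Z$. For the rest of this subsection, $U$ is relevant, $Z$ is closed for $U$, and $X=\delta(U)\cap Z$ is nonempty. Let $Z_U$ be the set of arcs of $Z$ with tail in $U$.

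For $a\in Z_U$ and $x\in X$, put
\[
M_{a,x}=\sum\ \prod_{i=1}^{q-1}z_{b_i}w_{b_i,b_{i+1}},
\]
where the sum is over all paths whose arcs are $a=b_1,b_2,\dots,b_q=x$. Then $M_{x,x}=1$, and $M_{a,x}=0$ for $a>x$. Moreover, $M_{a,x}$ involves $z_b$ only for $b<x$.

Let $\FF_j\subseteq\FF$ be the subfield generated by all the indeterminates except $z_x$ and $g_{i,x}$ with $x\in X$ and $i>j$. A \emph{model of order $j$} consists of a matrix $\Psi$ over $\FF(t_1,\dots,t_j)$ and vectors $(\gamma_x)_{x\in X}$ over $\FF_j$ with the following properties.
\begin{enumerate}
\item[(M1)] For every $a\in Z_U$, we have $\Psi\beta_j(a)=\sum_{x\in X}M_{a,x}\,z_x\gamma_x+\eta_a$ with $\eta_a$ small.
\item[(M2)] For every $Y\subseteq X$, the vectors $(\gamma_x)_{x\in Y}$ have rank at least $|Y|/c$.
\end{enumerate}
The \emph{defect} of the model is $|X|$ minus the rank of $(\gamma_x)_{x\in X}$. Our aim is a model of defect zero.

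\begin{lemma}\label{lem:base}
There is a model of order $0$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the projection onto the coordinates of the terminals outside $U$. A path from $a\in Z_U$ to an output arc at such a terminal uses an arc of $\delta(U)$. Let $x$ be the last one. Then $x\ge a$, so $x\in X$, and the path stays outside $U$ after $x$.

Let $z_x\gamma_x$ be the part of $\Psi\beta_0(x)$ contributed by the paths that stay outside $U$ after $x$. The vector $\gamma_x$ involves $z_b$ only for arcs $b$ of $H-U$, so its entries lie in $\FF_0$. Splitting every path at $x$ gives (M1) with $\eta_a=0$.

Let $Y\subseteq X$, and send $1/c$ units of flow along $x$ and $P_x$ for each $x\in Y$. This respects unit capacities. By integrality, there are at least $|Y|/c$ arc-disjoint paths that start with distinct arcs of $Y$, continue outside $U$, and end at terminals. There are at most $k$ of them, so we can append distinct output arcs. Set every $z_b$ to $1$, and set $w_{a,b}$ to $1$ for consecutive arcs of these paths and to $0$ otherwise. The corresponding vectors $\gamma_x$ become distinct unit vectors, which proves (M2).
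\qed\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $1\le j\le r$. If there is a model of order $j-1$ and defect $\nu$, then there is a model of order $j$ and defect at most $(1-\frac1{2c})\nu$.
\end{lemma}

\begin{proof}
Write $\nabla$, $t$, and $g_x$ for $\nabla_j$, $t_j$, and $g_{j,x}$. Let $\Psi$ and $(\gamma_x)$ form the given model, and let $\rho=|X|-\nu$. By deleting coordinates, together with the matching rows of $\Psi$, we may assume that the vectors $\gamma_x$ span $\FF_{j-1}^{\,\rho}$. This does not change the rank of any subfamily.

\paragraph*{The new model.} For $x\in X$, define
\[
\bs_x=(\gamma_x,\nabla\gamma_x),\qquad \bn_x=t^{\ell(x)}(0,\gamma_x).
\]
The vector $\gamma_x$ does not involve $z_{x'}$ for $x'\in X$, so $\nabla\gamma_x$ does not involve $g_{x'}$. Hence $\bs_x$ and $\bn_x$ lie in $\FF_{j-1}(t)^{2\rho}$, and together these vectors span that space.

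Choose $2\rho$ of them as the columns of a matrix $B$ whose determinant has the largest possible degree. By Cramer's rule, all entries of $B^{-1}\bs_x$ and $B^{-1}\bn_x$ have degree at most zero. Therefore
\[
B^{-1}\bs_x=\bar\bs_x+\text{small},\qquad B^{-1}\bn_x=\bar\bn_x+\text{small}
\]
for unique vectors $\bar\bs_x,\bar\bn_x\in\FF_{j-1}^{\,2\rho}$. The columns of $B$ yield the unit vectors, so the vectors $\bar\bs_x$ and $\bar\bn_x$ together have rank $2\rho$. We set
\[
\gamma'_x=\bar\bs_x+g_x\bar\bn_x,\qquad
\Psi'=B^{-1}\begin{pmatrix}\Psi&0\\ \nabla\Psi&\Psi\end{pmatrix}.
\]
The entries of $\gamma'_x$ lie in $\FF_j$.

\paragraph*{Property (M1).} Let $a\in Z_U$. Since $\nabla z_x=g_xt^{\ell(x)}z_x$, the product rule gives
\begin{align*}
\Psi'\beta_j(a)&=B^{-1}\big(\Psi\beta_{j-1}(a),\ \nabla(\Psi\beta_{j-1}(a))\big)\\
&=\sum_{x\in X}M_{a,x}\,z_x\,B^{-1}(\bs_x+g_x\bn_x)\\
&\qquad+\sum_{x\in X}\big(t^{-\ell(x)}\nabla M_{a,x}\big)\,z_x\,B^{-1}\bn_x+B^{-1}(\eta_a,\nabla\eta_a).
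\end{align*}
The first sum equals $\sum_xM_{a,x}z_x\gamma'_x$ up to a small vector. As $M_{a,x}$ involves $z_b$ only for $b<x$, the polynomial $\nabla M_{a,x}$ has degree less than $\ell(x)$ in $t$. So the second sum is small. The vector $\eta_a$ is small and has entries in $\FF(t_1,\dots,t_{j-1})$, so the last term is small by (D1) and (D2).

\paragraph*{Property (M2).} Let $C$ consist of the first $\rho$ rows of $B$. Its entries lie in $\FF_{j-1}$. We have $CB^{-1}\bs_x=\gamma_x$ and $CB^{-1}\bn_x=0$. Dropping the small terms gives $C\bar\bs_x=\gamma_x$ and $C\bar\bn_x=0$. Thus $C\gamma'_x=\gamma_x$, and no subfamily has lost rank.

\paragraph*{The defect.} Let $\nu'$ be the new defect. Suppose we choose linearly independent vectors, one from $\{\bar\bs_x,\bar\bn_x\}$ for each $x$ in some set $X'\subseteq X$. Take a nonzero maximal minor of the chosen vectors. The corresponding minor of $(\gamma'_x)_{x\in X'}$ is a multilinear polynomial in the $g_x$ over $\FF_{j-1}$, and it has the first minor as a coefficient. The $g_x$ are algebraically independent over $\FF_{j-1}$, so $(\gamma'_x)_{x\in X'}$ is linearly independent.

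By Lemma~\ref{lem:rado}, there is therefore a set $Y\subseteq X$ with
\[
\nu'\le|Y|-\rho_Y,\qquad\text{where }\rho_Y=\operatorname{rank}\{\bar\bs_x,\bar\bn_x:x\in Y\}.
\]
We bound $\rho_Y$ in two ways. First, $\rho_Y\ge2\rho-2|X\setminus Y|$, because all the vectors together have rank $2\rho$. This gives $|Y|\le2\nu-\nu'$. Second, $\rho_Y\ge|Y|/c$ by (M2) for the new model. Hence
\[
\nu'\le\Big(1-\frac1c\Big)|Y|\le\Big(1-\frac1c\Big)(2\nu-\nu').
\]
Rearranging yields $\nu'\le\frac{2c-2}{2c-1}\,\nu\le(1-\frac1{2c})\nu$.
\qed\end{proof}

\subsection{The Covering Algorithm}

For an arc $a\in Z$ with tail $v$, define the $d$-dimensional vector
\[
y(a)=t_{r+1}^{\ell(a)}\cdot\alpha_v\otimes\beta_r(a).
\]
It depends on $Z$, but not on any set $U$.

\begin{lemma}\label{lem:extreme}
Let $U$ be relevant, let $Z$ be closed for $U$, and let $e\in\delta(U)\cap Z$. Then $y(e)$ is not a linear combination of the vectors $y(a)$, $a\in Z\setminus\{e\}$, with coefficients of degree at most zero.
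\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:step}, there is a model of order $r$ with defect at most $k(1-\frac1{2c})^r\le k/(k+1)<1$. Its vectors $\gamma_x$ are linearly independent. Choose a linear form over $\FF$ that maps $z_e\gamma_e$ to $1$ and every other $z_x\gamma_x$ to $0$. Composing it with $\Psi$ gives a linear form $\psi$ such that
\[
\psi(\beta_r(a))=M_{a,e}+\xi_a\qquad\text{for all }a\in Z_U,
\]
where $\xi_a\in\FF(t_1,\dots,t_r)$ is small. Take $\varphi$ from Lemma~\ref{lem:source} for the tail of $e$, and put $\Phi=t_{r+1}^{-\ell(e)}\,\varphi\otimes\psi$. Then $\Phi(y(e))=1+\xi_e$ is not small.

Now let $a\in Z\setminus\{e\}$ have tail $v$. If $v\notin U$, then $\Phi(y(a))=0$. Otherwise,
\[
\Phi(y(a))=t_{r+1}^{\ell(a)-\ell(e)}\,\varphi(\alpha_v)\,(M_{a,e}+\xi_a).
\]
The term with $\xi_a$ is small by (D1). The term with $M_{a,e}$ is zero if $a>e$, and it is small if $a<e$. So $\Phi(y(a))$ is small for every $a\ne e$. A combination of these values with coefficients of degree at most zero is small too, and cannot equal $\Phi(y(e))$.
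\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
Start with $Z=\emptyset$ and insert the arcs of $E$ one at a time, in decreasing order. After each insertion, apply the following rule.

\begin{reductionrule}\label{rr:prune}
If $|Z|=d+1$, find a nontrivial dependency $\sum_{a\in Z}\mu_ay(a)=0$. Remove from $Z$ an arc $e$ for which $\deg\mu_e$ is largest.
\end{reductionrule}

The digraph $H$ itself never changes. We claim that, for every relevant $U$, the set $Z$ always contains all arcs of $\delta(U)$ inserted so far. If this holds before the rule is applied, then $Z$ is closed for $U$. The removed arc satisfies $y(e)=-\sum_{a\ne e}(\mu_a/\mu_e)\,y(a)$, and these coefficients have degree at most zero. By Lemma~\ref{lem:extreme}, we get $e\notin\delta(U)$. So the final set $Z$ is as required.

It remains to implement the rule. Consider the $d\times(d+1)$ matrix with columns $y(a)$. A largest nonsingular square submatrix and one further column give a dependency whose coefficients are signed minors or zero. Hence it suffices to simplify the matrix in a way that preserves which minors vanish and how the degrees of the others compare.

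The entries are polynomials of degree at most $d+1$ in each $t_j$, and of total degree $O(|E|+r)$ in the other indeterminates. There are at most $2^{2d+1}$ minors. Replace the indeterminates of $\FF$ by fresh random integers with $O(d+r+|H|)$ bits. By the Schwartz--Zippel lemma and a union bound, the leading coefficient of every nonzero minor stays nonzero, except with probability exponentially small in $|H|$. Next substitute $t_j=t^{\Delta^{r+1-j}}$, where $\Delta=d(d+1)+1$. Every minor has degree less than $\Delta$ in each $t_j$, so lexicographic comparison becomes comparison of ordinary degrees. Fraction-free Gaussian elimination over $\mathbb{Z}[t]$ now finds the dependency in time $(d+2)^{O(r)}|H|^{O(1)}$.

The substituted entries can be computed within the same bound. The operator $\nabla_j$ multiplies the monomial of a path $P$ by $\sum_{b\in P\cap Z}g_{j,b}t_j^{\ell(b)}$. Introduce commuting symbols $\theta_1,\dots,\theta_r$ with $\theta_j^2=0$. Evaluate the recursion for $\beta_0$ with $z_b\prod_j(1+\theta_jg_{j,b}t_j^{\ell(b)})$ in place of $z_b$, for each $b\in Z$. The coefficients of the $2^r$ squarefree monomials in the $\theta_j$ are the blocks of $\beta_r$. The source vectors come directly from their recursion. Finally, the rule is applied at most $|E|$ times.
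\qed\end{proof}

\section{Approximating Every Ranking with Few Arcs}\label{sec:rank}

We now pass from single cuts to rankings. We first show that a drained set can be shrunk to a tight one.

\begin{lemma}\label{lem:shrink}
Let $T\subseteq K\subseteq V$ and let $R$ be $c$-drained. There is a $K$-tight and $c$-drained set $U$ with $R\cap K\subseteq U\subseteq R$ and $|\delta(U)|\le|\delta(R)|$.
\end{lemma}

\begin{proof}
Among the sets between $R\cap K$ and $R$, choose $U$ to minimize $|\delta(U)|$, and subject to that $|U|$. This set is $K$-tight. There are $|\delta(U)|$ arc-disjoint paths from $R\cap K$ to $V\setminus R$, each ending at its first vertex outside $R$. Each of them contains exactly one arc of $\delta(U)$ and stays outside $U$ afterwards. Their last arcs are distinct arcs $x\in\delta(R)$. Keep the part of each path after its arc of $\delta(U)$, and append the path $P_x$ that drains $R$. The resulting paths show that $U$ is $c$-drained.
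\qed\end{proof}

We also need the mirror image of being drained. A set $R$ is \emph{$c$-fed} if $V\setminus R$ is $c$-drained in the reverse of $H$. That is, the tails of the arcs of $\delta(R)$ are reached from terminals by paths inside $R$, one for each arc, that use no arc more than $c$ times.

\begin{theorem}\label{thm:rank}
Let $H$ be an acyclic digraph with terminal set $T$, let $k\ge\max\{2,|T|\}$, and let $0<\eps\le1$. A randomized algorithm computes, in time $k^{O(\eps^{-2}\log^4k)}|H|^{O(1)}$, a set $Z$ of $k^{O(\eps^{-1}\log^2k)}$ arcs with the following property. For every ranking $\pi$ of cost $b\le k$, there is a ranking of cost at most $(2+\eps)b$ that orders $T$ as $\pi$ does and has all its backward arcs in $Z$.
\end{theorem}

\begin{proof}
Put $h=\lceil\log_2k\rceil$ and $c=\lceil12h/\eps\rceil$.

\paragraph*{The algorithm.} Let $Z_0=\emptyset$. For $j=0,\dots,h-1$, let $K_j$ consist of $T$ and the ends of the arcs of $Z_j$. Apply Theorem~\ref{thm:cover} to $H$ and to its reverse, with anchors $K_j$, congestion $c$, and cut size $3k$. Let $Z_{j+1}$ be the union of $Z_j$ and the two outputs. Return $Z=Z_h$.

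Each round multiplies the number of anchors by at most $k^{O(c)}$. So $|Z|\le k^{O(ch)}$, and the running time is $(k^{O(ch)})^{O(c\log k)}|H|^{O(1)}$. These are the stated bounds.

\paragraph*{The invariants.} Fix $\pi$. For the analysis only, we refine an ordered partition of $V$ in $h$ rounds, starting from the single part $V$. For a part $S$, let $S^-$ and $S^+$ be the unions of the earlier and of the later parts. A part is \emph{active} if it contains at least two terminals. An arc is \emph{settled} if it leads from a later part to an earlier one. An arc is \emph{live} if it is backward in $\pi$ and both its ends lie in the same active part. Let $\sigma_j$ and $\tau_j$ be the numbers of settled and live arcs after $j$ rounds. We maintain the following.
\begin{enumerate}
\item[(I1)] Every part has at most $2^{h-j}$ terminals, and terminals in different parts are ordered as in $\pi$.
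\item[(I2)] All settled arcs belong to $Z_j$.
\item[(I3)] For every active part $S$, the set $S\cup S^+$ is $c$-drained and $S^+$ is $c$-fed.
\item[(I4)] $\sigma_j+2\tau_j\le2b+12jb/c$.
\end{enumerate}
These hold for $j=0$. By the choice of $c$, (I4) implies $\sigma_j+2\tau_j\le(2+\eps)b\le3b$. Assume that the invariants hold after $j<h$ rounds. We split every active part $S$ as follows. Throughout the construction, ``settled'' and ``live'' refer to the partition after $j$ rounds.

\paragraph*{Choosing a cut.} Divide the terminals of $S$, as evenly as possible, into an earlier group $A^-$ and a later group $A^+$ according to $\pi$. Give capacity $1$ to the arcs that are settled or backward in $\pi$, and capacity $c$ to all other arcs. Let $R$ minimize the capacity of $\delta(R)$ subject to
\[
S^+\cup A^+\subseteq R\subseteq V\setminus(S^-\cup A^-).
\]
Let $X_S$ be the set of arcs of $\delta(R)$ with both ends in $S$. All other arcs of $\delta(R)$ are settled.

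One admissible set is $R_0$, which consists of $S^+$ and those vertices of $S$ that do not precede the first terminal of $A^+$ in $\pi$. Every arc of $\delta(R_0)$ is live or settled, so it has capacity $1$. Hence
\[
|\delta(R)|\le|\delta(R_0)|\le\sigma_j+\tau_j\le3k.
\]
Let $q_S$ be the number of live arcs in $S$ plus the number of settled arcs with an end in $S$. The arcs from $S^+$ to $S^-$ belong to both cuts, and $\delta(R_0)$ has at most $q_S$ other arcs. So at most $q_S/c$ arcs of $X_S$ have capacity $c$. The remaining ones are live, that is,
\begin{equation}\label{eq:live}
X_S\text{ contains at least }|X_S|-q_S/c\text{ live arcs.}
\end{equation}

\paragraph*{The set $R$ is $c$-drained and $c$-fed.} Take an integral maximum flow from $S^+\cup A^+$ to $S^-\cup A^-$, decomposed into unit paths whose inner vertices lie in $S\setminus T$. Every path uses exactly one arc of $\delta(R)$, and every arc of $\delta(R)$ is used. Select one path for each $x\in\delta(R)$. After $x$, this path stays outside $R$.

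If the path ends in $A^-$, it has reached a terminal. Otherwise its last arc belongs to $\delta(S\cup S^+)$. Such an arc is settled and has capacity $1$, so no two selected paths share it. We can therefore continue these paths inside $S^-$ along distinct members of the family given by (I3). Every arc is used at most $c$ times, so $R$ is $c$-drained. The same argument for the parts of the paths before $x$, using that $S^+$ is $c$-fed, shows that $R$ is $c$-fed.

\paragraph*{Enclosing the cut.} Apply Lemma~\ref{lem:shrink}, with anchors $K_j$, to $R$ in $H$ and to $V\setminus R$ in the reverse of $H$. Let $U$ be the first resulting set and let $W$ be the complement of the second. Then
\[
U\subseteq R\subseteq W,\qquad U\cap K_j=R\cap K_j=W\cap K_j.
\]
The set $U$ is $c$-drained and $W$ is $c$-fed. Both $\delta(U)$ and $\delta(W)$ have at most $|\delta(R)|\le3k$ arcs, and both lie in $Z_{j+1}$ by Theorem~\ref{thm:cover}. We replace $S$ by the three parts
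\[
S\setminus W,\qquad (S\cap W)\setminus U,\qquad S\cap U,
\]
in this order. Their terminal sets are $A^-$, $\emptyset$, and $A^+$, so (I1) holds. Every newly settled arc inside $S$ belongs to $\delta(U)\cup\delta(W)$, so (I2) holds.

\paragraph*{Invariant (I3).} The middle part is not active. For the part $S\cap U$, the union of the later parts is still $S^+$, which is $c$-fed. We must show that $U\cup S^+$ is $c$-drained. An arc that leaves $S^+$ is settled, so its tail lies in $K_j\cap R\subseteq U$. Thus $\delta(U\cup S^+)\subseteq\delta(U)$.

For $x\in\delta(U\cup S^+)$, consider the path $P_x$ that drains $U$. It avoids $U$, so it cannot leave $S^+$. It cannot end in $S^+$ either, because all terminals of $S^+$ lie in $U$. Hence it avoids $S^+$, and these paths drain $U\cup S^+$.

For the part $S\setminus W$, its union with the later parts is $S\cup S^+$, which is $c$-drained. The union of the later parts is $W\setminus S^-$, which is $c$-fed by the mirror image of the argument just given.

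\paragraph*{Invariant (I4).} The arcs of $\delta(R)\setminus X_S$ are settled, so their ends lie in $K_j$. They therefore belong to both $\delta(U)$ and $\delta(W)$. It follows that each of these two cuts has at most $|X_S|$ arcs inside $S$. Splitting $S$ thus creates at most $2|X_S|$ settled arcs.

An arc of $X_S$ has its tail in $W$ and its head outside $U$. So it lies inside neither $S\setminus W$ nor $S\cap U$, and it is not live after the split. No arc becomes live. By~\eqref{eq:live}, splitting $S$ increases $\sigma+2\tau$ by at most $2q_S/c$. Summing over the active parts, the increase is at most $2(\tau_j+2\sigma_j)/c\le12b/c$, as required.

\paragraph*{The final ranking.} After $h$ rounds, every part contains at most one terminal. Order each part topologically and concatenate the parts. This ranking orders $T$ as $\pi$ does, and its backward arcs are exactly the settled arcs. They belong to $Z$ by (I2), and there are at most $(2+\eps)b$ of them by (I4).
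\qed\end{proof}

\section{Approximate Kernels}\label{sec:kernels}

Throughout this section, $0<\eps\le1$ and $\lambda=2+\eps$. We first remove the vertices that Theorem~\ref{thm:rank} does not need. The reduction remains valid if arcs are later added inside a prescribed set $Q$. We write $G+J$ for $G$ with the multiset of arcs $J$ added.

\begin{lemma}\label{lem:reduce}
Given a digraph $G$, a vertex set $Q$, and an integer $k\ge0$, put $\kappa=k+|Q|+2$. A randomized polynomial time algorithm computes a digraph $G'$ of size $\kappa^{O(\eps^{-2}\log^4\kappa)}$, with $Q\subseteq V(G')$, such that the following hold for every multiset $J$ of arcs with both ends in $Q$.
\begin{enumerate}
\item[(a)] If $\opt(G+J)\le k$, then $\opt(G'+J)\le\lambda\opt(G+J)$.
\item[(b)] A ranking of $G'+J$ of cost at most $3k$ can be converted in polynomial time into a ranking of $G+J$ of no greater cost.
\end{enumerate}
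\end{lemma}

\begin{proof}
Compute a set $F$ of arcs by Lemma~\ref{lem:approx}.

\begin{reductionrule}
If $|F|>C_0k^2$, output the vertices of $Q$ and two new vertices joined by $3k+1$ arcs in each direction.
\end{reductionrule}

In this case $\opt(G)>k$ and $\opt(G')>3k$, so (a) and (b) hold vacuously. Otherwise, let $T$ consist of $Q$ and the ends of the arcs of $F$. Obtain $H$ from $G$ by deleting all arcs with both ends in $T$. The digraph $H$ is acyclic. Compute $Z$ by Theorem~\ref{thm:rank} with the bound $\max\{2,k,|T|\}=O(\kappa^2)$. Let $V'$ consist of $T$ and the ends of the arcs of $Z$. Call a pair $(x,y)$ of distinct vertices of $V'$ \emph{forced} if $H-Z$ has a path from $x$ to $y$.

\begin{reductionrule}
Keep only the vertices of $V'$, the arcs of $Z$, and the arcs with both ends in $T$. Of the latter, keep at most $3k+1$ parallel copies. For each forced pair $(x,y)$, add $3k+1$ paths of length two from $x$ to $y$, each through a new vertex. Output the resulting digraph $G'$.
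\end{reductionrule}

To prove (a), apply Theorem~\ref{thm:rank} to an optimal ranking of $G+J$. The number of backward arcs of $H$ grows by a factor of at most $\lambda$. The backward arcs inside $T$, including those of $J$, do not change. In the new ranking no arc of $H-Z$ is backward, so $x$ precedes $y$ for every forced pair $(x,y)$. Restrict this ranking to $V'$, and insert each new vertex between its two neighbors.

To prove (b), take a ranking of $G'+J$ of cost at most $3k$. It places $x$ before $y$ for every forced pair, and also whenever copies of the arc $(x,y)$ inside $T$ were dropped. Add to $H-Z$ an arc from each vertex of $V'$ to the next vertex of $V'$ in this ranking. The result is acyclic. Indeed, a cycle would have to meet $V'$, and it would move forward in the ranking between any two consecutive visits to $V'$. A topological order of this digraph agrees with the given ranking on $V'$ and has no backward arc in $H-Z$. All its backward arcs in $G+J$ were already backward in $G'+J$.

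The output has size $\kappa^{O(\eps^{-1}\log^2\kappa)}$. The running time is $\Gamma\cdot|G|^{O(1)}$ for a bound $\Gamma=\kappa^{O(\eps^{-2}\log^4\kappa)}$. If $|G|\ge\Gamma$, this is polynomial. If $|G|<\Gamma$, we output $G'=G$ instead.
\qed\end{proof}

\subsection{Feedback Set Problems}

\begin{theorem}\label{thm:dfvs}
\textsc{Directed Feedback Arc Set} and \textsc{Directed Feedback Vertex Set}, parameterized by the solution size $k$, admit randomized $(2+\eps)$-approximate kernels of size $k^{O(\eps^{-2}\log^4k)}$.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of DFAS. If $G$ is acyclic or $k\le1$, a solution of value $\OPT(G,k)$ can be found in polynomial time, and any fixed instance serves as the kernel. Otherwise apply Lemma~\ref{lem:reduce} with $Q=\emptyset$ and output $(G',3k)$. Lift a ranking $\pi'$ of $G'$ by part (b) if its cost is at most $3k$, and return an arbitrary ranking if not. In both cases the returned ranking $\pi$ satisfies
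\[
\val(G,k,\pi)\le\val(G',3k,\pi').
\]
In particular, $\OPT(G',3k)\ge1$. If $\opt(G)>k$, every ranking of $G$ has ratio $1$. If $\opt(G)\le k$, part (a) gives $\OPT(G',3k)\le\lambda\OPT(G,k)$, and the required inequality follows.

For DFVS we use the standard translations. Replace each vertex $v$ by an arc $(v^-,v^+)$ and each arc $(u,v)$ by $(u^+,v^-)$. A feedback vertex set gives a feedback arc set of the same size. Conversely, mapping $(v^-,v^+)$ and $(u^+,v^-)$ to $v$ turns a feedback arc set into a feedback vertex set that is no larger. Kernelize this DFAS instance and output the line digraph of the result. The feedback vertex sets of a line digraph are exactly the feedback arc sets of the underlying digraph. Both translations preserve the optimum, and solutions lift through them without an increase in cost.
\qed\end{proof}

\subsection{Kemeny and Slater Voting Rules}

\begin{theorem}\label{thm:voting}
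\textsc{Slater Ranking} and \textsc{Kemeny Excess}, parameterized by the objective value $k$, admit randomized $(2+\eps)$-approximate kernels with $k^{O(\eps^{-2}\log^4k)}$ candidates and votes.
\end{theorem}

\begin{proof}
Let $G$ be the digraph that defines the objective in Section~\ref{sec:prelim}. As before, we may assume that $G$ has a cycle and $k\ge2$. Compute $G'$ as in Theorem~\ref{thm:dfvs} and subdivide every arc once. This preserves the optimum, and restricting a ranking to $V(G')$ does not increase its cost. Realize the subdivided digraph as a profile by Lemma~\ref{lem:mcgarvey}.

In this profile, the Slater cost of a ranking is its number of backward arcs, and its Kemeny excess is twice that number. Use the parameter $3k$ for the Slater rule and $6k$ for the Kemeny rule. For the Slater rule, the proof of Theorem~\ref{thm:dfvs} applies unchanged. For the Kemeny rule, the lifted ranking has at most half the value of the given one, and the new optimum is at most $2\lambda\opt(G)$ when $\opt(G)\le k$. The two factors of $2$ cancel in the ratio.
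\qed\end{proof}

\subsection{Possible Winner for the Kemeny Voting Rule}

We return to the parameter proposed in~\citep{dey}, the total number $s$ of undetermined pairs in the votes. For the Kemeny rule a second parameter is needed, because winner determination is $\mathsf{NP}$-hard already for $s=0$~\citep{btt}. We consider the following gap problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Gap Kemeny Possible Winner}\hfill{\bf Parameter:} $k+s$\\
{\bf Input:} Partial votes with $s$ undetermined pairs in total, a candidate $p$, and an integer $k\ge2$.\\
{\bf Yes:} In some completion, $p$ is a winner and the least excess is at most $k$.\\
{\bf No:} In every completion, every ranking that places $p$ first has excess greater than $\lambda^2\min\{k,a\}$, where $a$ is the least excess in that completion.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:pw}
A randomized polynomial time algorithm maps each instance of \textsc{Gap Kemeny Possible Winner} to a summary of $(k+s)^{O(\eps^{-2}\log^4(k+s))}$ bits from which alone the two cases can be distinguished.
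\end{theorem}

\begin{proof}
Let $Q$ be the set of at most $2s$ candidates that occur in undetermined pairs. At most $s$ votes are incomplete, and their linear extensions correspond bijectively to the linear extensions of their restrictions to $Q$. Fix a reference completion with margins $D_0$. Every completion has margins $D_0+D_1$, where $|D_1|\le2s$ and $D_1$ vanishes outside $Q\times Q$.

For $x,y\in Q$, let $\widehat D(x,y)$ be the point of $[-2s,2s]$ nearest to $D_0(x,y)$. Obtain $G$ from the margin digraph of the reference completion by deleting $\max\{0,\widehat D(x,y)\}$ copies of $(x,y)$, for all $x,y\in Q$. The margin digraph of any completion is then $G+J$, where $J$ has $\max\{0,\widehat D(x,y)+D_1(x,y)\}$ copies of $(x,y)$ for $x,y\in Q$. The possible multisets $J$ are determined by $\widehat D$, the restricted incomplete votes, and their reference extensions. These data take $s^{O(1)}$ bits.

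Obtain $G_p$ from $G$ by adding $3k+1$ arcs from $p$ to every other vertex. The value $\opt(G_p+J)$ equals the least excess of a ranking that places $p$ first, whenever either quantity is at most $3k$. The summary consists of $k$, the data above, and the digraphs $G'$ and $G'_p$ given by Lemma~\ref{lem:reduce}. For a given $J$, let $a,a',b,b'$ be the optima of $G+J$, $G'+J$, $G_p+J$, and $G'_p+J$, respectively. We accept if $b'\le\lambda\min\{k,a'\}$ for some possible $J$.

In the Yes case, some $J$ has $b=a\le k$. Lemma~\ref{lem:reduce} gives $b'\le\lambda a$ and $a\le a'$, so we accept. Conversely, suppose that we accept because of $J$. Then $b'\le3k$, so $b\le b'$. Moreover, $\min\{k,a'\}\le\lambda\min\{k,a\}$ by part (a) of the lemma. Hence $b\le3k$ and $b\le\lambda^2\min\{k,a\}$, which excludes the No case.
\qed\end{proof}

\section{Conclusion and Future Work}

An election whose majority relation is within distance $k$ of being acyclic can be replaced by an election of size quasi-polynomial in $k$, at the loss of a factor $2+\eps$ in the Slater cost or the Kemeny excess. The same holds for feedback arc sets and feedback vertex sets in arbitrary digraphs. Thus preprocessing and approximation together achieve a guarantee that is known for neither alone.

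Three questions remain. The first is whether a constant factor is possible with polynomial size. Our bound is superpolynomial for two separate reasons, the logarithmic congestion and the logarithmic depth of the recursion. The second is whether the factor $2$, which comes from enclosing each cut between two others, can be lowered at quasi-polynomial size. The third is derandomization. Randomness enters only when the minors in Reduction rule~\ref{rr:prune} are evaluated.

\end{document}
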